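\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\blacktriangleleft$}\begin{proof}}{\end{proof}}
\newcommand{\M}{M^r_{k,m}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}

\title{Short and long running times for multiple infections in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the bootstrap percolation process on $r$-uniform hypergraphs with $n$ vertices in which, at each step, we complete every copy of $K_k^{(r)}$ that is missing at most $m$ edges.
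Espuny D\'iaz, Janzer, Kronenberg and Lada asked how long this process can run.
We determine the exponent of the maximum running time for all $k>r\geq2$ and $m\geq1$.
Apart from the triangle process, this time is bounded, linear or $n^{r-o(1)}$, and we locate both transitions exactly.
For graphs we find the order of magnitude for all $k$ and $m$, and for each fixed $r$ we find it for all but an $O(1/k)$ proportion of the nontrivial values of $m$.
The $o(1)$ cannot be removed in general: for $k=r+1$, the maximum running time is of order $n^r$ if and only if $m<r/2$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Hypergraph bootstrap percolation} models the spread of an infection through the edges of a complete hypergraph, and goes back to the work of Bollob\'as~\cite{Bol} on weak saturation.
Fix an $r$-uniform hypergraph $H$, and let $G_0$ be an $r$-uniform hypergraph on $[n]\coloneqq\{1,\ldots,n\}$, the \emph{initial infection}.
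In the \emph{$H$-process}, $G_t$ arises from $G_{t-1}$ by infecting each $r$-set which is the only missing edge of some copy of $H$.
The \emph{running time} is the least $t$ with $G_t=G_{t+1}$, and $M_H(n)$ denotes its maximum over all choices of $G_0$.
Clearly, $M_H(n)\leq\binom nr$.

The study of $M_H(n)$ began with complete graphs.
We have $M_{K_3}(n)=\lceil\log_2(n-1)\rceil$, and Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Mat} proved that $M_{K_4}(n)=n-3$.
Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} showed that $M_{K_k}(n)$ is $n^{2-o(1)}$ for $k=5$ and quadratic for $k\geq6$.
Other graphs were studied by Fabian, Morris and Szab\'o~\cite{FMS2,FMS3}; see also their survey~\cite{FMS}.
For complete hypergraphs, the following is due to Noel and Ranganathan~\cite{NR} when $k\geq r+2$, and independently to Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL} and to Hartarsky and Lichev~\cite{HL} when $k=r+1$.

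\begin{theorem}[\cite{NR,EJKL,HL}]\label{thm:simple}
If\/ $k>r\geq3$, then\/ $M_{K_k^{(r)}}(n)=\Theta(n^r)$.
\end{theorem}

More recently, Liu, Nie, Piga and Sch\"ulke~\cite{LNPS} bounded the leading constant by a Tur\'an density, and Liu, Sch\"ulke and Zhang~\cite{LSZ} showed that extensions of graphs have bounded running time.

To find a wider range of behaviour, the authors of~\cite{EJKL} allowed several edges of a copy of $H$ to be infected at once.
Call a $k$-set of vertices \emph{completable} in $G$ if at most $m$ of its $r$-subsets are non-edges of $G$.
In the \emph{$(K_k^{(r)},m)$-process}, $G_t$ is obtained from $G_{t-1}$ by adding all $r$-subsets of all completable sets.
We write $\M(n)$ for its maximum running time on $n$ vertices.
The cases $m=1$ and $m=2$ are the ordinary processes for $K_k^{(r)}$ and for $K_k^{(r)}$ minus an edge.

\begin{theorem}[Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL}]
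For\/ $n\geq4$ we have\/ $M^3_{4,2}(n)=2n-\lfloor\log_2(n-2)\rfloor-6$, while\/ $M^3_{5,2}(n)=\Theta(n^3)$.
\end{theorem}

They then posed the problem of finding the asymptotic behaviour of $\M(n)$ for all $k>r\geq2$ and all $m$.
For $r=m=2$, the results of~\cite{FMS2,FMS3} show that it is linear for $k=5$, that it is $n^{2-o(1)}$ for $k\geq6$, and that it is quadratic for $k\geq9$.
We are not aware of any earlier work on $m\geq3$.

In this paper, we solve this problem for all values of the parameters, up to a factor $n^{o(1)}$.
Set
\[
\Delta\coloneqq\binom{k-1}{r-1}\qquad\text{and}\qquad
m^*\coloneqq\begin{cases}\Delta-1&\text{if }k=r+1,\\ \Delta-r&\text{if }k\geq r+2.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let\/ $k>r\geq2$ and\/ $m\geq1$, with\/ $(k,r,m)\neq(3,2,1)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If\/ $m\geq\Delta$, then\/ $\M(n)\leq r+1$.
\item If\/ $m^*\leq m<\Delta$, then\/ $\M(n)=\Theta(n)$.
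\item If\/ $m<m^*$, then\/ $n^re^{-O(\sqrt{\log n})}\leq\M(n)\leq\binom nr$.
\end{enumerate}
\end{theorem}

In particular, no exponent strictly between $1$ and $r$ ever occurs: lowering $m$ from $m^*$ to $m^*-1$ takes the running time from linear to almost the largest possible.
Our second result removes the error term in (iii) for all graphs, and for most hypergraphs.

\begin{theorem}\label{thm:dense}
For every\/ $r\geq2$ there is a constant\/ $C_r$, with\/ $C_2=3$, such that\/ $\M(n)=\Theta(n^r)$ whenever\/ $1\leq m\leq\Delta-C_rk^{r-2}$.
\end{theorem}

For fixed $r$, this covers all but an $O(1/k)$ proportion of the values $m<\Delta$.
For $r=2$ there is no gap between Theorems~\ref{thm:main} and~\ref{thm:dense}, so for all $k\geq4$ we obtain
\[
M^2_{k,m}(n)=\begin{cases}\Theta(n^2)&\text{if }m\leq k-4,\\ \Theta(n)&\text{if }m\in\{k-3,k-2\},\\ O(1)&\text{if }m\geq k-1.\end{cases}
\]
The first line includes the $K_5$-process, whose running time was conjectured to be $o(n^2)$ in~\cite{BPRS,BKPS}.

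One might now expect that the error term in (iii) is never needed.
This is false.

\begin{theorem}\label{thm:simplex}
Let\/ $k>r\geq2$ and\/ $m\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If\/ $m<r/2$, then\/ $\M(n)=\Theta(n^r)$.
\item If\/ $2m+1\geq\binom kr$, then\/ $\M(n)=o(n^r)$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{thm:simple}.
For $k=r+1$ the two parts are complementary, and for $r\geq4$ we get four regimes.
The maximum running time is $\Theta(n^r)$ for $m<r/2$, it is both $n^{r-o(1)}$ and $o(n^r)$ for $r/2\leq m\leq r-2$, it is linear for $m=r-1$, and it is bounded for $m\geq r$.
The smallest example of the second regime is the process for $K_5^{(4)}$ minus an edge.
Among graphs, such behaviour is known for some wheels~\cite{FMS3}.
For those $r\geq3$ and $m<m^*$ to which none of the order estimates above apply, we do not decide whether $\M(n)$ is of order $n^r$.

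Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:short}.
Section~\ref{sec:long} contains the proofs of part (iii) and of Theorem~\ref{thm:simplex}, and Section~\ref{sec:dense} that of Theorem~\ref{thm:dense}.
We close with some open problems.

\section{Short running times for multiple infections}\label{sec:short}

From now on $k$, $r$ and $m$ are fixed, all hypergraphs are $r$-uniform, and a \emph{clique} is a set of vertices all of whose $r$-subsets are edges.
Cliques of size $k$ count as completable.
Put $s\coloneqq\min\{r,k-2\}$, so that $m^*=\Delta-\binom s{r-1}$.

We begin with a lemma that will be used in all of our lower bounds.
Two vertices of a set $S$ are \emph{linked} if some edge inside $S$ contains both.

\begin{lemma}\label{lem:linked}
Let\/ $1\leq\rho<k$ and\/ $m<\Delta-\binom{\rho-1}{r-1}$.
Every completable set\/ $S$ contains a set\/ $S_0$ of\/ $\rho+1$ pairwise linked vertices such that each vertex of\/ $S\setminus S_0$ is linked to at least\/ $\rho$ vertices of\/ $S_0$.
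\end{lemma}

\begin{proof}
If the graph of unlinked pairs has at least $\rho+1$ components, we take one vertex from each of $\rho+1$ of them.
Otherwise, this graph contains a forest with $k-\rho$ edges.
Dismantle the forest by deleting leaves $v_1,\ldots,v_{k-\rho}$ in turn, and let $u_j$ be the neighbour of $v_j$ when it is deleted.
The $r$-subsets of $S$ which contain $u_j,v_j$ and avoid $v_1,\ldots,v_{j-1}$ are non-edges, and these families are disjoint for different $j$.
So the number of non-edges in $S$ is at least
\[
\sum_{j=1}^{k-\rho}\binom{k-1-j}{r-2}=\Delta-\binom{\rho-1}{r-1}>m,
\]
a contradiction.
\end{proof}

The next lemma explains the value of $m^*$: from this point on, cliques which share an edge merge.

\begin{lemma}\label{lem:merge}
Let\/ $m\geq m^*$.
There is an integer\/ $c=c(k,r)$ such that, if\/ $A$ and\/ $B$ are cliques of\/ $G_t$ of size at least\/ $k$ with\/ $|A\cap B|\geq r$, then\/ $A\cup B$ is a clique of\/ $G_{t+c}$.
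\end{lemma}

\begin{proof}
Each $r$-subset of $A\cup B$ lies in $A'\cup B'$ for some $A'\subseteq A$ and $B'\subseteq B$ of sizes between $k$ and $2k$ with $|A'\cap B'|\geq r$.
Consider the process on the vertex set $A'\cup B'$ started from these two cliques.
It stops within $c\coloneqq\binom{4k}r$ steps, so by monotonicity it suffices to show that its final hypergraph is complete.

Let $W\supseteq A'$ be a maximal clique of the final hypergraph, and suppose that $v\in B'\setminus W$.
Call an $s$-set $R\subseteq W$ \emph{good} if $R\cup\{v\}$ is a clique; the $s$-subsets of $A'\cap B'$ are good.
If $R$ is good and $R\subseteq Y\subseteq W$ with $|Y|=k-1$, then $Y\cup\{v\}$ misses at most $\Delta-\binom s{r-1}\leq m$ edges, and so is a clique.
As $s\leq k-2$, exchanging one vertex of a good set therefore gives a good set, so all $s$-subsets of $W$ are good.
As $s\geq r-1$, it follows that $W\cup\{v\}$ is a clique, a contradiction.
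\end{proof}

As in~\cite{BPRS,EJKL,FMS2}, the linear upper bound comes from following a growing clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i) and (ii)]
Let $m\geq\Delta$.
If $G_1\neq G_0$, then $G_1$ has a clique $A$ of size $k$.
We show by induction that $G_{j+1}$ contains every $r$-set $e$ with $|e\setminus A|\leq j$.
If $|e\setminus A|=j\geq1$, extend $e$ to a $k$-set $S$ using vertices of $A$, and pick $v\in e\setminus A$.
Then $S\setminus\{v\}$ is a clique of $G_j$, so $S$ is completable in $G_j$.
Hence $G_{r+1}$ is complete, which proves (i).

Now let $m^*\leq m<\Delta$, and consider a process with running time $T$.
Say that a $k$-set is \emph{completed at step $t$} if it is completable in $G_{t-1}$, but is not a clique of $G_{t-1}$.
For $t\geq2$, such a set is not completable in $G_{t-2}$, so it shares an edge with a set completed at step $t-1$.
Thus there are sets $Q_1,\ldots,Q_T$, with $Q_t$ completed at step $t$, in which consecutive sets share an edge.

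Take $c$ from Lemma~\ref{lem:merge}.
For $j\leq T/c$, let $B_j\coloneqq Q_{(j-1)c+1}\cup\dots\cup Q_{jc}$ and $U_j\coloneqq B_1\cup\dots\cup B_j$.
Merging its $c$ sets one at a time shows that $B_j$ is a clique at time $(j+c)c$.
By induction, $U_j$ is a clique at time $(j+c+1)c$, since $U_{j-1}$ and $B_j$ are both cliques $c$ steps earlier.
At this time $Q_{(j+c+2)c}$ is not yet a clique, so $U_{j+c+2}\neq U_j$ whenever both are defined.
Therefore $T=O(n)$.

For the lower bound, let $d\coloneqq\Delta-m\geq1$ and $w\coloneqq2^{k-1}-1\geq k$.
For $w<v\leq n$, let $T_v\coloneqq\{v+1-2^i:0\leq i<k\}$.
The positive differences $2^i-2^j$ are distinct, so two of these sets share at most one vertex.
Form a hypergraph $F$ by choosing, for each $v$, any $d$ edges inside $T_v$ which contain $v$.

\begin{claim}
No set is completable in\/ $F$.
\end{claim}

\begin{claimproof}
Let $S$ be completable, and let $v\coloneqq\max S$.
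At most $d$ edges inside $S$ contain $v$.
Hence $S$ contains all $d$ edges chosen for $v$, and $S\setminus\{v\}$ is a clique.
If $r\geq3$ or $d\geq2$, these edges cover two vertices of $T_v\setminus\{v\}$.
An edge of $S\setminus\{v\}$ through both would lie in some other $T_u$, which is impossible.
If $r=2$ and $d=1$, then $F$ is a forest and $k\geq4$, so $S\setminus\{v\}$ cannot be a clique.
\end{claimproof}

Let $G_0$ be the union of $F$ and a clique on $[w]$.
Once $[v-1]$ is a clique, $T_v$ is completable, and so $[v]$ eventually becomes a clique by Lemma~\ref{lem:merge}.
Thus the final hypergraph is complete.
On the other hand, suppose that all edges of $G_t$ outside $F$ lie in $[p]$.
A completable set of $G_t$ meets $[p]$ by the claim, and any two of its vertices are joined by a path of at most three links, by Lemma~\ref{lem:linked} with $\rho=1$.
Two linked vertices either both lie in $[p]$ or differ by at most $w$.
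So all edges of $G_{t+1}$ outside $F$ lie in $[p+3w]$, and the running time is at least $n/(3w)-1$ for large $n$.
\end{proof}

\section{Long running times for multiple infections}\label{sec:long}

Our remaining lower bounds come from chains of cliques in which each clique triggers the next.
This idea is from~\cite{BPRS,Mat}, and the linking of short chains into long ones was developed in~\cite{BKPS,FMS3}.
We first set up a version which serves all three of our constructions.
When $m<\Delta$, an isolated vertex lies in no completable set, so $\M(n)$ is non-decreasing in $n$.
We may therefore give constructions on $O(n)$ vertices.

\subsection{Loops and routes}

Our vertex sets are partitioned into \emph{classes}, and the \emph{type} of an edge is the set of classes that it meets.
There are $r$ distinguished classes $H_1,\ldots,H_r$, which form the \emph{hub}.
A \emph{state} is an $r$-set with one vertex in each $H_i$.

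Fix $\ell\geq10k$ and let $L\coloneqq r+\ell(k-r)$.
A \emph{loop} is a sequence of $L$ classes which begins and ends with $H_1,\ldots,H_r$, and whose other terms are distinct classes that appear nowhere else.
For $0\leq j\leq\ell$, the $j$-th \emph{junction} of a loop consists of its $r$ terms in positions $j(k-r)+1,\ldots,j(k-r)+r$.
For $j\in[\ell]$, its $j$-th \emph{cell} consists of the $k$ consecutive terms which begin with junction $j-1$ and end with junction $j$.
Thus two distinct cells share at most $r$ classes, and if they share $r$ classes, then these form a junction of both.

A \emph{route} chooses a vertex from the class at each position of one loop.
It determines one $k$-set in each cell of the loop, which we call its \emph{blocks}, and it \emph{leads} from the state in its first $r$ positions to the state in its last $r$ positions.
Given a family of routes, let $G$ be the union of the cliques on their blocks.
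Note that
\begin{equation}\label{eq:cell}
\text{every edge of $G$ inside a cell $K$ is a state, or lies in one of the blocks in $K$.}
\end{equation}

\begin{lemma}\label{lem:routes}
Let\/ $m<m^*$.
Let\/ $R_1,\ldots,R_q$ be routes, where\/ $R_i$ leads from\/ $s_{i-1}$ to\/ $s_i$ and the states\/ $s_0,\ldots,s_q$ are distinct, except that\/ $s_0=s_q$ is allowed.
Suppose that the following hold for every cell\/ $K$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} There are at least\/ $m+1$ types in\/ $K$, including its two junctions, such that no edge of one of these types lies in the blocks in\/ $K$ of two different routes.
\item\label{R2} Every completable set of\/ $G$ inside\/ $K$ is a block.
\end{enumerate}
Then\/ $\M(|V(G)|)\geq q$.
\end{lemma}

\begin{proof}
We first show that no completable set can spread over several cells.

\begin{claim}
Every completable set\/ $S$ of\/ $G$ lies inside a cell.
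\end{claim}

\begin{claimproof}
Let $Y$ be a set of classes, any two of which lie in a common cell.
We claim that $Y$ lies in a cell.
This is clear if $Y$ is contained in the hub.
Otherwise, fix a class of $Y$ outside the hub, at position $p$ of its loop.
Each class of $Y$ has a unique position in this loop at distance less than $k$ from $p$.
The leftmost and rightmost of these classes are not both in the hub, so a cell containing both belongs to this loop, and contains all of $Y$.

In particular, any pairwise linked vertices of $S$ lie in distinct classes of one cell.
Apply Lemma~\ref{lem:linked} with $\rho=s+1$.
If $k=r+1$, then $S_0=S$ and we are done.
Otherwise, $\rho=r+1$.
The set $S_0$ lies in a cell $K$, and each other vertex of $S$ lies in a cell together with $r+1$ vertices of $S_0$.
This cell must be $K$.
\end{claimproof}

List the blocks of $R_1,\ldots,R_q$ in order as $Q_1,\ldots,Q_T$, where $T=\ell q$.
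Let $e_{t-1}$ and $e_t$ be the edges of $Q_t$ in the first and the second junction of its cell.
By~\ref{R1} and the assumption on the states, $e_0,\ldots,e_T$ are distinct (except possibly $e_0=e_T$), and $Q_t$ contains only $e_{t-1}$ and $e_t$ among them.
By~\ref{R1} again, $Q_t$ has a set $F_t$ of $m-1$ further edges which lie in no other block.

Obtain $G_0$ from $G$ by deleting $e_1,\ldots,e_{T-1}$ and all the sets $F_t$.
By the claim and~\ref{R2}, only the sets $Q_t$ are ever completed, and $Q_t$ is completable precisely when $e_{t-1}$ or $e_t$ has been infected.
So, for $t\leq T/2$, the sets completed at step $t$ are exactly $Q_t$ and $Q_{T+1-t}$.
The running time is at least $\lfloor T/2\rfloor\geq q$.
\end{proof}

\subsection{Infections along polynomials}

We first describe the construction informally.
A state is a polynomial $z$ of degree less than $r$, and a route lists its values at consecutive integers.
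We restrict $z(\xi)$, for one fixed $\xi$, to a set of the kind constructed by Behrend~\cite{Beh}.
This ensures that no vertex outside a block sends two edges into it.
The other $r-1$ degrees of freedom are unrestricted, so $r-1$ loops, each adding a fixed polynomial, suffice to visit all states with a given value of $z(\xi)$.
Behrend's sets were first used for running times in~\cite{BKPS}; for their use in hypergraph constructions, see also~\cite{AS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(iii)]
Let $P$ be a prime with $n\leq P\leq2n$, and let every class be a copy of $\mathbb F_P$.
Assign to position $p$ of each loop the integer $\alpha_p\coloneqq p$ if $p\leq L-r$, and set $\alpha_{L-r+i}\coloneqq i$ for $i\in[r]$.
Each class receives a single integer, and the classes of a cell receive distinct ones.
For $\alpha\in[L]$ and an $(r-1)$-set $A\subseteq[L]\setminus\{\alpha\}$, let
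\[
g_{\alpha,A}(X)\coloneqq\prod_{a\in A}\frac{X-a}{\alpha-a}.
\]
Fix an integer $\xi>L$ such that, for each $\alpha$, the nonzero rationals $g_{\alpha,A}(\xi)$ are distinct.

There is a set $B\subseteq\mathbb F_P$ of size $Pe^{-O(\sqrt{\log P})}$ such that, for any two distinct $\beta_1,\beta_2$ among these rationals, the equation
\begin{equation}\label{eq:behrend}
\beta_2(b_1-b)=\beta_1(b_2-b)
\end{equation}
has no solution in $B$ other than $b=b_1=b_2$.
Indeed, after clearing denominators the $\beta_i$ are integers bounded in absolute value by some constant $c$.
Let $j\coloneqq\lceil\sqrt{\log P}\rceil$ and $h\coloneqq\lfloor P^{1/j}\rfloor$.
Take the integers with $j$ digits in base $h$, all less than $h/(4c)$, whose squared digits have the most popular sum.
A solution of~\eqref{eq:behrend} then holds digit by digit, and so gives three collinear points on a sphere.
Two of them coincide, and hence all three do.

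Let $Z$ be the set of polynomials $z$ over $\mathbb F_P$ of degree less than $r$ with $z(\xi)\in B$.
For a cell $K$ and $z\in Z$, let $Q_K(z)$ consist of the vertex $z(\alpha)$ from each class of $K$, where $\alpha$ is the integer of that class.
Any $r$ vertices of $Q_K(z)$ determine $z$.
Let $\Gamma_K$ be the union of the cliques on these sets.

\begin{claim}\label{cl:poly}
If\/ $j>r$, then every\/ $j$-set\/ $S$ which spans at least\/ $\binom{j-1}r+2$ edges of\/ $\Gamma_K$ is contained in some\/ $Q_K(z)$.
\end{claim}

\begin{claimproof}
We use induction on $j$, and first find $w\in S$ and $z\in Z$ with $S\setminus\{w\}\subseteq Q_K(z)$.
If $j=r+1$, choose $w$ so that $S\setminus\{w\}$ is an edge.
If $j\geq r+2$, then $\binom{j-1}r\geq j-1$, and by averaging some $S\setminus\{w\}$ spans at least
\[
\Bigl(1-\frac rj\Bigr)\Bigl(\binom{j-1}r+2\Bigr)=\binom{j-2}r+2+\frac rj\Bigl(\frac1{j-1}\binom{j-1}r-2\Bigr)>\binom{j-2}r+1
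\]
edges, so the induction hypothesis applies to it.

The vertex $w$ lies in two distinct edges $f_1\cup\{w\}\subseteq Q_K(z_1)$ and $f_2\cup\{w\}\subseteq Q_K(z_2)$ inside $S$, with $f_1,f_2\subseteq Q_K(z)$.
Let $\alpha$ be the integer of the class of $w$, and let $A_i$ be the set of integers of the classes met by $f_i$, so that $A_1\neq A_2$.
With $\delta\coloneqq w-z(\alpha)$, we have $z_i-z=\delta g_{\alpha,A_i}$ for $i=1,2$.
Thus $z(\xi),z_1(\xi),z_2(\xi)$ solve~\eqref{eq:behrend} with $\beta_i=g_{\alpha,A_i}(\xi)$.
Hence $\delta=0$, that is, $w\in Q_K(z)$.
\end{claimproof}

Let $g_j\coloneqq(X-\xi)X^{j-1}$ for $j\in[r-1]$.
The polynomials with a given value at $\xi$ form a coset of the span of $g_1,\ldots,g_{r-1}$.
Such a coset can be listed so that each term is obtained from the previous one by adding some $g_j$: inductively, run through a coset of the span of $g_1,\ldots,g_{j-1}$, add $g_j$, and repeat.
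Doing this for each element of $B$ in turn, we list $Z$ as $z_0,\ldots,z_q$, where $q=|B|P^{r-1}-1$.

Let $R_i$ choose $z_{i-1}(\alpha_p)$ at each position $p\leq L-r$, and $z_i(\alpha_p)$ at the last $r$ positions.
We use $r-1$ main loops, and $R_i$ runs in the $j$-th of them if $z_i=z_{i-1}+g_j$.
Each of the remaining $|B|-1$ routes gets a loop of its own, in which we shrink every class outside the hub to the single vertex used.
There are $O(P)$ vertices in total.

Consider a cell $K$.
If it avoids the last $r$ positions of its loop, then the block of $R_i$ in $K$ is $Q_K(z_{i-1})$.
Otherwise, we may translate the names of the vertices in each class outside the hub so that this block is $Q_K(z_i)$, simultaneously for all routes in the loop.
In both cases~\ref{R1} holds for all types.
Moreover, each state used has the form $(z(1),\ldots,z(r))$ with $z\in Z$, so by~\eqref{eq:cell} all edges of $G$ inside $K$ belong to $\Gamma_K$.

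As $m\leq\Delta-2$, Claim~\ref{cl:poly} shows that a completable set inside $K$ equals some $Q_K(z)$.
It has at least three edges in $G$, one of which is not a state.
This edge lies in a block in $K$ and determines $z$, so~\ref{R2} holds.
The result follows from Lemma~\ref{lem:routes}.
\end{proof}

\subsection{Infections for $K_{r+1}^{(r)}$}

When $k=r+1$ and $m$ is small, we can dispense with Behrend's set.
We arrange that only $m+1$ vertices of each block satisfy a linear relation, while the others are free.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}\,(i)]
Adding a new vertex together with all edges through it turns any $(K_k^{(r)},m)$-process into a $(K_{k+1}^{(r)},m)$-process with the same infections.
(A completable $(k+1)$-set which avoids the new vertex adds nothing extra, as all of its $k$-subsets are completable.)
So we may assume that $k=r+1$.
Note that $m\leq r-2<m^*$.

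We use a single loop, with $\ell$ a multiple of $(m+1)r$, so that $L=\ell+r$.
Define integer linear forms $v_1,\ldots,v_L$ in $z=(z_1,\ldots,z_r)$ as follows.
Start with $y=z$ and $v_i=z_i$ for $i\in[r]$.
Update the coordinates of $y$ in the cyclic order $1,2,\ldots,r,1,\ldots$, recording each new value as the next form, by the rules
\[
y_i\leftarrow-(y_1+\dots+y_m)\quad(i\leq m),\qquad y_i\leftarrow y_i+\sum_{j=2}^my_j\quad(i>m).
\]
Any $r$ consecutive forms are independent.
The $r+1$ forms of a cell satisfy a linear relation, unique up to scaling, whose support $J$ has size $m+1$ and contains the first and the last of them.

Let $y_0\coloneqq-(y_1+\dots+y_m)$.
Updating $y_i$ with $i\leq m$ swaps $y_0$ and $y_i$, so a full round of updates permutes $y_0,\ldots,y_m$ cyclically.
During $m+1$ rounds, each of $y_2,\ldots,y_m$ is added to each $y_i$ with $i>m$ once with each of these $m+1$ values, and these values sum to zero.
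Hence $y=z$ after every $m+1$ rounds, and $v_{\ell+i}=z_i$ for $i\in[r]$.

Choose distinct primes $P_1,\ldots,P_r$ of order $n$, let $H_i\coloneqq\{0,\ldots,P_i-1\}$, and let $q\coloneqq P_1\cdots P_r$.
The class at position $p$ is the set of the $O(n)$ values of $v_p$ on $H_1\times\dots\times H_r$.
Let $z(t)$ be the vector of residues of $t$ modulo $P_1,\ldots,P_r$.
For $t\in[q]$, the route $R_t$ chooses $v_p(z(t-1))$ at each position $p\leq\ell$, and ends at the state $z(t)$.
The states $z(0),\ldots,z(q)$ are distinct, except that $z(0)=z(q)$.

Fix a cell $K$.
If it meets the last $r$ positions, shift the names of the vertices in each hub class cyclically by one.
The blocks in $K$ are then exactly the sets $(v_p(z))_{p\in K}$ with $z\in H_1\times\dots\times H_r$, and every edge of $G$ inside $K$ lies in one of them.
An edge whose type omits a class of $J$ determines $z$, which gives~\ref{R1}.

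Let $S$ be a completable set inside $K$.
It spans at least $r+1-m\geq m+2\geq3$ edges, so its vertices are pairwise linked and it has one vertex in each class.
Only $r-m$ of its $r$-subsets meet all classes of $J$, and only $m+1$ do not, so $S$ has an edge of each kind.
The first shows that $S$ satisfies the relation.
The second lies in a block, and the relation forces $S$ to be this block.
So~\ref{R2} holds, and Lemma~\ref{lem:routes} applies with $q=\Theta(n^r)$.
\end{proof}

For the upper bound we use the hypergraph removal lemma~\cite{Gow,NRS,RS} in the following form.
For every hypergraph $D$ on $k$ vertices and every $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, any $n$-vertex hypergraph with $\varepsilon n^r$ edge-disjoint copies of $D$ has at least $\delta n^k$ copies of $D$.
Arguments of a similar kind appear in~\cite{FMS3,LNPS}.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}\,(ii)]
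Suppose that, for some $\varepsilon>0$ and arbitrarily large $n$, there is a process with running time $T\geq\varepsilon n^r$.
For each $t\in[T]$ divisible by $4$, pick a $k$-set completed at step $t$.
It is not completable in $G_{t-2}$, so it carries a hypergraph $D_t$ with $m+1$ edges, all infected at time $t-1$ or $t$.
The $D_t$ are edge-disjoint, and $\Omega(n^r)$ of them are copies of the same $k$-vertex hypergraph $D$.

By the removal lemma, their union contains $\Omega(n^k)$ copies of $D$.
By $k$ applications of the Cauchy--Schwarz inequality, it contains $\Omega(n^{2k})$ copies of the blow-up of $D$ in which each vertex is replaced by two twins.
Two distinct edges cover at least $r+1$ vertices, so only $O(n^r\cdot n^{2k-r-1})$ of these copies have two edges from the same $D_t$.
Fix a copy for which this does not happen, and let $e\in D_t$ be its edge with $t$ largest.
All of its other edges belong to $G_{t-4}$.

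Let $S\supseteq e$ contain one vertex from each pair of twins, and let $f\neq e$ be an $r$-subset of $S$.
Replace a vertex of $e\setminus f$ by its twin.
The resulting $k$-set contains $f$ and spans at least $m+1\geq\binom kr-m$ edges of $G_{t-4}$, so $f\in G_{t-3}$.
Thus $S$ misses at most one edge in $G_{t-3}$, and so $e\in G_{t-2}$.
This contradicts the choice of $D_t$.
\end{proof}

\section{Running times of maximum order}\label{sec:dense}

We now turn to Theorem~\ref{thm:dense}, and again begin with an informal description.
We need $\Omega(n^r)$ blocks, each with about $m$ edges of its own.
These edges will follow a pattern $D$, and almost all $r$-sets with a type in $D$ will be edges.
The difficulty is to prevent unwanted completable sets in such a dense hypergraph.

Our vertices will be points of a high-dimensional lattice, and each block will approximate a fixed configuration of $k$ vectors spanning a space of dimension $\rho>r$.
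The vectors in each edge of $D$ are orthogonal, and almost all tuples of points are nearly orthogonal, which gives the density.
Any $\rho+1$ points with nearly the right inner products nearly satisfy a linear relation, and in a lattice without short vectors they must satisfy it exactly.
This gives the rigidity.
There are now far too many blocks, so we keep a sparse random set of vertices, in such a way that a typical edge with type in $D$ lies in few blocks.
Finally, we link the surviving blocks using an expander.

The use of prescribed inner products to control cliques is due to Gowers and Janzer~\cite{GJ}, and the combination of concentration and convexity in a nearly complete graph is due to Alon, Moitra and Sudakov~\cite{AMS}.
Our configurations are integer versions of the general position orthogonal representations of Lov\'asz, Saks and Schrijver~\cite{LSS}.

\subsection{Frames}

Call a set of integer vectors \emph{primitive} if it extends to a basis of $\Z^\rho$.
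For $r<\rho<k$, a \emph{$\rho$-frame} consists of vectors $a_1,\ldots,a_k\in\Z^\rho$, a set $C\subseteq[k]$ of \emph{control} indices and a hypergraph $D$ on $[k]\setminus C$ with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Any $\rho$ of the vectors are linearly independent, and all $k$ of them generate $\Z^\rho$.
\item\label{F2} For each edge $I$ of $D$, the set $\{a_i:i\in I\}$ is orthogonal and primitive.
\item\label{F3} Either $\{a_c:c\in C\}$ is the standard basis, or $\rho=3$ and $|C|=1$.
\end{enumerate}

\begin{lemma}\label{lem:frames}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For\/ $r=2$ and\/ $k\geq5$, there is a\/ $3$-frame in which\/ $D$ is a path with\/ $k-2$ edges.
\item For\/ $f\geq r$ and\/ $k\geq3f$, there is a\/ $2f$-frame in which\/ $D$ consists of\/ $\lfloor k/f\rfloor-2$ disjoint copies of\/ $K_f^{(r)}$.
\end{enumerate}
\end{lemma}

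\begin{proof}
Both parts are proved greedily, using the following claim.

\begin{claim}\label{cl:extend}
Let\/ $\{b_1,\ldots,b_j\}\subseteq\Z^\rho$ be primitive, with\/ $2j<\rho$, and let\/ $W$ be its orthogonal complement.
The integer vectors\/ $b\in W$ for which\/ $\{b_1,\ldots,b_j,b\}$ is primitive cannot be covered by finitely many proper subspaces of\/ $W$.
\end{claim}

\begin{claimproof}
The lattice $W\cap\Z^\rho$ embeds with finite index in $\Z^\rho/\langle b_1,\ldots,b_j\rangle\cong\Z^{\rho-j}$.
Modulo any prime $p$, it reduces to a subspace of dimension $\rho-j>j$, so its image is not contained in $p\Z^{\rho-j}$.
By the Smith normal form, the image has a basis $u_1,n_2u_2,\ldots,n_{\rho-j}u_{\rho-j}$, where the $u_i$ form a basis of $\Z^{\rho-j}$.
All vectors $u_1+\sum_{i\geq2}t_in_iu_i$ with $t_i\in\Z$ are primitive.
They form a full lattice in an affine hyperplane avoiding the origin, which finitely many proper subspaces cannot cover.
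\end{claimproof}

For (a), let $a_1\coloneqq(1,0,0)$ and $a_2\coloneqq(0,1,0)$.
We choose $a_3,\ldots,a_{k-1}$ in turn so that any three vectors are independent and only consecutive vectors are orthogonal.
Given $a_1,\ldots,a_i$, the plane $a_i^\perp$ contains only one of these vectors, so it is not spanned by two of them.
It also differs from $a_j^\perp$ for each $j<i$.
Hence Claim~\ref{cl:extend} gives $a_{i+1}\in a_i^\perp$ outside all of these other planes, with $\{a_i,a_{i+1}\}$ primitive.
Finally, let $C\coloneqq\{k\}$, and choose $a_k$ with last coordinate $1$ outside all planes spanned by two earlier vectors.

For (b), let $\rho\coloneqq2f$, start with the standard basis, and add the other vectors in orthogonal primitive groups of size $f$ (the last group may be smaller).
Call a vector \emph{old} if it precedes the current group.
We maintain two properties: any $\rho$ vectors are independent, and the matrix of inner products between the current group and the old vectors has no singular square submatrix.
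Suppose that the current group is $b_1,\ldots,b_j$, with $0\leq j<f$.
By Claim~\ref{cl:extend}, it suffices to check that each new requirement excludes a proper subspace of $W$.

First, the new vector $b$ must avoid each hyperplane spanned by $i$ vectors of the group and $\rho-1-i$ old vectors.
If this hyperplane contained $W$, its normal would be a combination of the other $j-i$ vectors of the group, and would be orthogonal to $\rho-1-i\geq j-i$ old vectors.
This contradicts the second property.
Second, each new minor equals $\langle b,u\rangle$, where $u$ is a nontrivial combination of at most $j+1$ old vectors.
As $2j+1\leq\rho$, the first property shows that $u$ is not in the span of $b_1,\ldots,b_j$, so this minor does not vanish on all of $W$.
\end{proof}

\subsection{A dense system of cliques}

In a $k$-partite hypergraph with classes indexed by $[k]$, call a clique of size $k$ \emph{private} if none of its edges with type in $D$ lies in another clique of size $k$.

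\begin{lemma}\label{lem:system}
Fix a\/ $\rho$-frame in which\/ $D$ has at least one edge, and let\/ $m<\Delta-\binom{\rho-1}{r-1}$.
For every large\/ $n$ there is a\/ $k$-partite hypergraph\/ $\Gamma$, whose classes have a common size\/ $(1+o(1))n$, such that
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} every completable set is a clique;
\item\label{G2} for each\/ $I\in D$, all but\/ $o(n^r)$ of the\/ $r$-sets of type\/ $I$ are edges;
\item\label{G3} there are\/ $\Omega(n^r)$ private cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_0\coloneqq(\rho-r)/(k-r)\in[1/k,1-1/k]$ and $\gamma\coloneqq\gamma_0-1/(2k^2)$.
Let $\sigma$ be large in terms of the frame, and let $\varepsilon>0$ be small in terms of $\sigma$.
Let $N$ be the least integer for which $U\coloneqq\sigma^N$ satisfies $U^{1-\gamma}\geq n$.
The implicit constants in the expressions $e^{O(N)}$ and $O(\varepsilon\tau)$ below depend only on the frame.
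In particular, $U^{-\eta}e^{O(N)}=o(1)$ for $\eta=1/(2k^2)$.

A theorem of Conway and Thompson~\cite[Chapter~II, Theorem~9.5]{MH} gives self-dual lattices in $\mathbb R^N$ whose nonzero vectors have squared length at least $(1-o(1))N/(2\pi e)$.
So we may fix a self-dual (and hence integral) lattice $\Lambda\subseteq\mathbb R^N$ with $|x|^2\geq N/20$ for all nonzero $x\in\Lambda$.
We view the elements of $\Lambda^j$ as $j\times N$ matrices.

We need a standard estimate for Gaussian sums (compare~\cite{Ban}).
If $j\leq\rho$ and $P$ is a positive definite $j\times j$ matrix with eigenvalues at most $1/20$, then, uniformly in the real $j\times N$ matrix $u$,
\begin{equation}\label{eq:poisson}
\sum_{y\in\Lambda^j}\exp\bigl(-\pi\tr((y-u)^{\mathsf T}P(y-u))\bigr)=(1+o(1))(\det P)^{-N/2}.
\end{equation}
Indeed, by Poisson summation the relative error is at most $(\sum_{x\in\Lambda}e^{-20\pi|x|^2})^j-1$.
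By comparing volumes, at most $(2i+3)^N$ lattice points have length less than $(i+1)\sqrt{N/20}$.
So the inner sum is at most $1+\sum_{i\geq1}((2i+3)e^{-\pi i^2})^N=1+o(1)$.

For a real $\rho\times N$ matrix $z$, let $x_i(z)\coloneqq a_i^{\mathsf T}z$ and $A(z)\coloneqq zz^{\mathsf T}$, so that $\langle x_i(z),x_j(z)\rangle=a_i^{\mathsf T}A(z)a_j$.
Define measures on $\Lambda^\rho$ and on $\Lambda$ by
\[
\mu(z)\coloneqq U^{-\rho}\exp\Bigl(-\frac{\pi\tr A(z)}{\sigma^2}\Bigr),\qquad
\mu_i(x)\coloneqq U^{-1}|a_i|^{-N}\exp\Bigl(-\frac{\pi|x|^2}{\sigma^2|a_i|^2}\Bigr).
\]
By~\eqref{eq:poisson}, each has total mass $1+o(1)$.
Let $\tau\coloneqq\sigma^2N/(2\pi)$, and let $Z$ be the set of $z\in\Lambda^\rho$ for which all entries of $A(z)-\tau\Id$ have absolute value at most $\varepsilon\tau$.

\begin{claim}\label{cl:gauss}
We have\/ $\mu(\Lambda^\rho\setminus Z)=o(1)$.
Moreover, uniformly for\/ $I\in D$ and\/ $(y_i)_{i\in I}\in\Lambda^I$,
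\[
\mu(\{z:x_i(z)=y_i\text{ for all }i\in I\})=(1+o(1))\prod_{i\in I}\mu_i(y_i).
\]
\end{claim}

\begin{claimproof}
For a unit vector $v\in\mathbb R^\rho$ and $|t|\leq1/2$, applying~\eqref{eq:poisson} to $P=(\Id-tvv^{\mathsf T})/\sigma^2$ gives
\[
\sum_z\mu(z)\exp\bigl(\pi t\,v^{\mathsf T}A(z)v/\sigma^2\bigr)=(1+o(1))(1-t)^{-N/2}.
\]
By Markov's inequality with small fixed $t$ of either sign, $v^{\mathsf T}A(z)v/\tau$ tends to $1$ in measure.
Finitely many choices of $v$ determine $A(z)$, so the first statement follows.

By primitivity, the set in the second statement is non-empty.
It equals $\{z_0+Wy:y\in\Lambda^{\rho-r}\}$, where the columns of $W$ form a basis for the integer vectors orthogonal to all $a_i$ with $i\in I$.
By orthogonality, there is a real matrix $u$ such that
\[
\tr A(z_0+Wy)=\sum_{i\in I}\frac{|y_i|^2}{|a_i|^2}+\tr\bigl((y-u)^{\mathsf T}W^{\mathsf T}W(y-u)\bigr)\quad\text{for all }y.
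\]
By~\eqref{eq:poisson}, the mass of the set is $(1+o(1))\prod_{i\in I}\mu_i(y_i)$ times a factor that does not depend on $(y_i)$.
Summing over all $(y_i)$ shows that this factor is $1+o(1)$.
\end{claimproof}

We next define an auxiliary hypergraph $\Gamma^*$.
Its control vertices carry labels, which will let us sample the blocks according to $\mu$.
For $c\in C$, let $\lambda_c(A)\coloneqq Aa_c$ in the first case of~\ref{F3}, and $\lambda_c(A)\coloneqq A$ in the second.
In both cases, the values $\lambda_c(A)$ together list the entries of $A$.
For $z\in Z$, let $Q(z)$ consist of the vertex $x_i(z)$ in each class $i\notin C$ and the vertex $(x_c(z),\lambda_c(A(z)))$ in each class $c\in C$.
We call $x_i(z)$ the \emph{point} of the vertex and $\lambda_c(A(z))$ its \emph{label}.
Each class $i\notin C$ is a copy of $\Lambda$, each class $c\in C$ consists of the pairs that occur, and $\Gamma^*$ is the union of the cliques on the sets $Q(z)$.

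\begin{claim}\label{cl:rigid}
Every completable set\/ $S$ of\/ $\Gamma^*$ equals\/ $Q(z)$ for some\/ $z\in Z$.
\end{claim}

\begin{claimproof}
Consider any $\rho+1$ pairwise linked vertices of $S$.
They lie in distinct classes, say with indices in $J$, and their points satisfy $\langle y_i,y_j\rangle=\tau\langle a_i,a_j\rangle+O(\varepsilon\tau)$ for all $i,j\in J$.
By~\ref{F1}, there is a relation $\sum_{i\in J}b_ia_i=0$ with nonzero integer coefficients depending only on $J$.
Then $|\sum_{i\in J}b_iy_i|^2=O(\varepsilon\tau)<N/20$, and therefore $\sum_{i\in J}b_iy_i=0$.

Apply this to the set $S_0$ from Lemma~\ref{lem:linked}, and then to each other vertex of $S$ together with $\rho$ vertices of $S_0$.
We obtain a real matrix $z$ such that every vertex of $S$ in class $i$ has point $x_i(z)$.

Let $(y,\lambda)\in S$ lie in a control class $c$.
We show that $\lambda=\lambda_c(A(z))$.
This vertex is linked to vertices of $S$ in $\rho$ distinct classes $i\neq c$, and lies in some $Q(z')$ together with each of them.
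In the first case of~\ref{F3}, this gives $a_i^{\mathsf T}\lambda=\langle y,x_i(z)\rangle=a_i^{\mathsf T}A(z)a_c$ for $\rho$ independent vectors $a_i$, so $\lambda=A(z)a_c$.
In the second case, the symmetric form $E\coloneqq A(z)-\lambda$ satisfies $a_i^{\mathsf T}Ea_i=a_i^{\mathsf T}Ea_c=0$ for three values of $i$.
In the basis given by these $a_i$, its matrix has zero diagonal and annihilates $a_c$, which has no zero coordinate by~\ref{F1}.
Thus $2E_{12}E_{13}E_{23}=\det E=0$, say $E_{12}=0$.
The first two rows then give $E_{13}=E_{23}=0$, so $\lambda=A(z)$.

It follows that $S$ has at most one vertex in each class, and hence exactly one.
As the $a_i$ generate $\Z^\rho$, we have $z\in\Lambda^\rho$.
Each label $\lambda_c(A(z))$ is also the label of some element of $Z$, so $z\in Z$ and $S=Q(z)$.
\end{claimproof}

We now sample the vertices.
For $z\in\Lambda^\rho$ we have
\[
\frac{\mu(z)}{\prod_{i\notin C}\mu_i(x_i(z))}=U^{k-|C|-\rho}\,e^{\varphi(A(z))/\sigma^2}\prod_{i\notin C}|a_i|^N,
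\]
where $\varphi$ is a linear functional depending only on the frame.
Write $\varphi=\sum_{c\in C}\varphi_c\circ\lambda_c$ with fixed linear functionals $\varphi_c$.
Let $\kappa\coloneqq1/(3e(D))$, and define $\theta>0$ by
\[
\theta^{|C|}=\kappa\,n^{r-k+|C|}\,U^{k-|C|-\rho}\prod_{i\notin C}|a_i|^N.
\]
Independently, keep each vertex $x$ of a class $i\notin C$ with probability $n\mu_i(x)$, and each vertex $(x,\lambda)$ of a class $c\in C$ with probability $\theta e^{\varphi_c(\lambda)/\sigma^2}$.
The first probability is at most $n/U\leq U^{-\gamma}$.
The second is at most $U^{-\gamma_0}e^{O(N)}$, because
\[
\theta^{|C|}=U^{r-\rho+\gamma(k-r-|C|)}e^{O(N)}\leq U^{-\gamma_0|C|}e^{O(N)}.
\]
By construction,
\begin{equation}\label{eq:kept}
\mathbb P[Q(z)\text{ is kept}]=\kappa n^r\mu(z)\qquad\text{for all }z\in Z.
\end{equation}
Let $\Gamma$ be the subhypergraph of $\Gamma^*$ induced by the kept vertices.
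By Claim~\ref{cl:rigid}, it satisfies~\ref{G1}, and its cliques of size $k$ are the kept sets $Q(z)$.

For $z\in Z$ we have $\mu_i(x_i(z))\geq U^{-1}e^{-O(N)}$.
Labels have integer entries of size $O(\tau)$, so there are only polynomially many in $N$.
Hence the sets $Q(z)$ use at most $Ue^{O(N)}$ vertices of each class.
Each control class of $\Gamma$ therefore has expected size at most $U^{1-\gamma_0}e^{O(N)}=o(n)$, and each other class has expected size $(1+o(1))n$.
By Claim~\ref{cl:gauss}, for $I\in D$ the expected number of kept non-edges of type $I$ is at most $(1+o(1))n^r\mu(\Lambda^\rho\setminus Z)=o(n^r)$.
By the inequalities of Markov and Chebyshev, with probability $1-o(1)$ the control classes have size $o(n)$, the other classes have size $(1+o(1))n$, and~\ref{G2} holds.

\begin{claim}
For each\/ $z\in Z$, conditionally on being kept,\/ $Q(z)$ is private with probability at least\/ $1/2$.
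\end{claim}

\begin{claimproof}
Fix $I\in D$, and consider those $z'\in Z\setminus\{z\}$ for which $Q(z')$ shares the edge of type $I$ with $Q(z)$.
Let $J\supseteq I$ be the set of classes in which $Q(z)$ and $Q(z')$ agree; by~\ref{F1}, $|J|<\rho$.

If $J=I$, then by~\eqref{eq:kept} the conditional probability that $Q(z')$ is kept is $\kappa\mu(z')/\prod_{i\in I}\mu_i(x_i(z))$.
By Claim~\ref{cl:gauss}, these probabilities sum to at most $\kappa+o(1)$.

Now fix $J$ of size $j>r$.
There are at most $U^{\rho-j}e^{O(N)}$ choices for $z'$, as it is determined by $\rho-j$ further vertices.
Each is kept with conditional probability at most $U^{-(k-j)\gamma}e^{O(N)}$.
Their total contribution is $o(1)$, since
\[
\rho-j-(k-j)\gamma=-(j-r)(1-\gamma_0)+\frac{k-j}{2k^2}\leq-\frac1{2k}.
\]
Summing over $I$ and $J$, the conditional probability of failure is at most $\kappa e(D)+o(1)\leq1/2$.
\end{claimproof}

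So the number $Y$ of private cliques has $\mathbb E[Y]\geq(\kappa/2-o(1))n^r$.
It is at most the product of the sizes of the $r$ classes in any edge of $D$, so $\mathbb E[Y^2]=O(n^{2r})$.
By the Paley--Zygmund inequality, $Y\geq\kappa n^r/4$ with probability bounded away from $0$.
Fix an outcome with all the above properties, and add isolated vertices to make the classes equal in size.
\end{proof}

\subsection{Linking the cliques}

We use two known results.
The first follows from Friedman's theorem~\cite{Fri}: for each $\beta>0$ there is $h$ such that, for all large $n$, some $h$ permutation matrices of order $n$ have an average whose norm on the vectors with sum zero is at most $\beta$.
The second is due to Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}: if a digraph on $\nu$ vertices has an arc from $A$ to $A'$ for any two disjoint sets $A,A'$ of size $a$, then it has a directed path with at least $\nu-2a$ arcs.

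\begin{lemma}\label{lem:link}
Suppose that\/ $m<\Delta-\binom{\rho-1}{r-1}$, and that there is a\/ $\rho$-frame in which\/ $D$ has at least\/ $m+2$ edges, two of which are disjoint.
Then\/ $\M(n)=\Theta(n^r)$.
\end{lemma}

\begin{proof}
As $r<\rho<k$, we have $m<m^*$.
Take $\Gamma$ from Lemma~\ref{lem:system}.
Changing notation slightly, identify each of its classes with $[n]$, and suppose that it has at least $\delta n^r$ private cliques, where $\delta>0$ is a constant.
Order the classes so that the first $r$ and the last $r$ are disjoint edges of $D$.

Consider one loop, and place a copy of $\Gamma$ on each of its cells.
Since $k\geq2r$, the two junctions of each cell are disjoint.
Call a route \emph{private} if each of its blocks is a private clique of the copy on the corresponding cell.
A private route is determined by its edge in any one junction.
If each copy is placed using independent random permutations of its classes, then the expected number of private routes is at least $(\delta n^r)^\ell n^{-r(\ell-1)}=\delta^\ell n^r$.
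Fix a placement with at least this many, and call it the \emph{model loop}.

Take $h$ permutations of $[n]$ as above, with $16\beta^2=\delta^\ell$.
Applying one of them in each coordinate gives a family $\Pi$ of $h^r$ permutations of the set $[n]^r$ of states.
The average of their matrices is a tensor power, so it also has norm at most $\beta$ on the vectors with sum zero.
If $|A|\geq n^r/4$ and $B$ is the complement of $\bigcup_{\pi\in\Pi}\pi(A)$, then $|A||B|/n^r\leq\beta\sqrt{|A||B|}$, and so
\begin{equation}\label{eq:expand}
|B|\leq4\beta^2n^r=\delta^\ell n^r/4.
\end{equation}

For each pair $(\pi,\pi')\in\Pi^2$, attach a copy of the model loop to a common hub.
We permute the hub classes at its two ends so that a route of the model loop from $\pi(x)$ to $\pi'(x')$ becomes a route from $x$ to $x'$.
There are $O(1)$ loops, and hence $O(n)$ vertices.
By~\eqref{eq:expand}, for any two sets $A,A'$ of at least $n^r/4$ states, some private route of the model loop leads from $\bigcup_\pi\pi(A)$ to $\bigcup_{\pi'}\pi'(A')$.
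Hence some private route in one of our loops leads from $A$ to $A'$.

Call a state \emph{good} if it is an edge of every copy of $\Gamma$ whose cell contains the hub.
By~\ref{G2}, all but $o(n^r)$ states are good.
Consider the digraph on the good states whose arcs are given by the private routes.
It has a directed path with $q\geq n^r/3$ arcs; let $R_1,\ldots,R_q$ be corresponding routes.

These routes satisfy~\ref{R1} for the types in $D$, because their blocks are private.
By~\eqref{eq:cell} and the goodness of the states, all edges of $G$ inside a cell $K$ belong to the copy of $\Gamma$ on $K$.
So, by~\ref{G1}, a completable set $S$ inside $K$ is a clique of this copy.
At least $m+1$ of its $r$-subsets have a type in $D$ and are not states, so one of these is an edge of $G$.
This edge lies in a block in $K$, which is private and hence equals $S$.
Thus~\ref{R2} holds, and Lemma~\ref{lem:routes} completes the proof.
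\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $r=2$ and $1\leq m\leq k-4$, apply Lemma~\ref{lem:link} to the frame from Lemma~\ref{lem:frames}\,(a).
Here $e(D)=k-2\geq m+2$ and $\Delta-\binom{\rho-1}{r-1}=k-3>m$.

If $r\geq3$, we may assume that $k$ is large in terms of $r$, since a large $C_r$ makes the statement vacuous otherwise.
Let $f\coloneqq\lceil4r^2k^{(r-2)/(r-1)}\rceil$, and take the frame from Lemma~\ref{lem:frames}\,(b).
We have $\lfloor k/f\rfloor-2\geq k/(2f)\geq2$, so $D$ has two disjoint edges, and
\[
e(D)\geq\frac k{2f}\Bigl(\frac fr\Bigr)^r\geq k^{r-1}\geq m+2.
\]
Finally, $\binom{2f-1}{r-1}<C_rk^{r-2}\leq\Delta-m$ for a suitable $C_r$, so Lemma~\ref{lem:link} applies.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} gives the exponent of $\M(n)$ for all parameters, and Theorem~\ref{thm:simplex} shows that its third regime splits in two.
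We have located this further transition when $k=r+1$, and shown that it does not occur when $r=2$.

\begin{problem}
For\/ $r\geq3$ and\/ $k\geq r+2$, determine for which\/ $m<m^*$ we have\/ $\M(n)=\Theta(n^r)$.
\end{problem}

Apart from the constant $C_r$, the range in Theorem~\ref{thm:dense} is the limit of Lemma~\ref{lem:link}.
Indeed, at most $\rho-1$ vectors of a frame are orthogonal to any given one, so the lemma requires $D$ to have maximum degree less than $\Delta-m$.
Together with $e(D)\geq m+2$, this forces $\Delta-m=\Omega(k^{r-2})$.

In the intermediate regime, our upper bound relies on the removal lemma and is very far from explicit.
The smallest case already seems interesting.

\begin{problem}
How slowly does\/ $M^4_{5,2}(n)/n^4$ tend to zero?
\end{problem}

Finally, we have not tried to optimise any constants in the linear regime.
The exact results for $K_4$~\cite{BPRS,Mat} and for $K_4^{(3)}$ minus an edge~\cite{EJKL} suggest that more can be said.

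\begin{problem}
For\/ $m^*\leq m<\Delta$, determine the limit of\/ $\M(n)/n$, if it exists.
\end{problem}

\end{document}
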